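# A LINEAR NEUMANN LEMMA FOR COSET TILINGS OF BALLS IN FINITELY GENERATED GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a ball of radius $r$ in a group with a symmetric generating set of size $d$ cannot be tiled by fewer than $(r+1)/(9\sqrt d)$ cosets of subgroups of infinite index. This answers a question of Gorokhovsky, Matte Bon and Tamuz in the case of tilings. For covers of bounded multiplicity we obtain a linear bound up to a factor $\sqrt{\log r}$. The question for unrestricted covers remains open.

## 1. Introduction

A classical lemma of B. H. Neumann [9, 10] says that no group is a union of finitely many cosets of subgroups of infinite index. More precisely, in any finite cover of a group by cosets the reciprocals of the indices add up to at least one, and in a partition they add up to exactly one (see [12] for recent refinements). In this paper we study what remains of these facts when the cosets are only known to fill a ball in a Cayley graph.

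We will use the following terminology.

**Definition 1.1.** Let $G$ be a group with a finite symmetric generating set $S$, put $d=|S|$, and let $B(r)$ be the ball of integer radius $r\ge 0$ about $1$ in the word metric. The *index* of a coset $C=gH$ is $[G:H]$. Its *density* is $\delta(C):=1/[G:H]$, which is zero if the index is infinite.

Let $C_1,\dots,C_n$ be cosets of arbitrary subgroups of $G$, with repetitions allowed. The *multiplicity* of $g\in G$ is the number of $i$ such that $g\in C_i$.

1. The family *covers* $B(r)$ if every element of $B(r)$ has multiplicity at least one.
2. The family *tiles* $B(r)$ if every element of $B(r)$ has multiplicity exactly one.

Nothing is assumed outside $B(r)$, so the members of a tiling may intersect there. Right cosets are included, since $Hg=g(g^{-1}Hg)$.

For an infinite group $G$, E. Gorokhovsky, N. Matte Bon and O. Tamuz [4] introduced the *coset covering function* $\mathfrak C(r)$, the least number of cosets of infinite index which cover $B(r)$. They proved that $\mathfrak C(r)\ge \sqrt r/(4d)$. They also showed that $\mathfrak C(r)$ is exponential for groups with property (T), and linear for a class of amenable groups containing the polycyclic ones. They asked:

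**Question 1.2.** [4, Question 1.1] Is there an infinite finitely generated group with $\liminf_{r\to\infty}\mathfrak C(r)/r=0$?

We prove that tilings never provide such an example. To our knowledge, the bound of order $\sqrt r$ from [4] was the best published one for general groups, even for tilings.

**Theorem 1.3.** *Let $G$ be a group with a symmetric generating set of size $d$. If cosets $C_1,\dots,C_n$ tile $B(r)$, then*
$$\Big|1-\sum_{i=1}^n\delta(C_i)\Big|\le \frac{9\sqrt d}{r+1}\,n .$$
*In particular, if all the $C_i$ have infinite index, then*
$$n\ge \frac{r+1}{9\sqrt d}.$$
*More generally, if $C_i$ are cosets and $c_i$ are real numbers such that $\sum_i c_i1_{C_i}=1$ on $B(r)$, then*
$$\Big|1-\sum_{i=1}^n c_i\,\delta(C_i)\Big|\le \frac{9\sqrt d}{r+1}\sum_{i=1}^n|c_i| .$$

The order in $r$ is optimal. If $G$ maps onto $\mathbb Z$, for example if $G$ is free, then $O(r)$ cosets of the kernel tile $B(r)$. For left cosets of a single subgroup the linear bound is obvious, because a ball of radius $r$ in an infinite connected graph has at least $r+1$ vertices. The difficulty is that a tiling may involve as many subgroups as cosets.

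The statement about linear combinations also applies to some covers with overlaps.

**Corollary 1.4.** *Suppose that cosets $C_1,\dots,C_n$ of infinite index cover $B(r)$.*

1. *If all elements of $B(r)$ have the same multiplicity $m$, then $n\ge m(r+1)/(9\sqrt d)$.*
2. *If each $C_i$ meets at most $\Delta$ other members of the family inside $B(r)$, then $n\ge 2^{-\Delta}(r+1)/(9\sqrt d)$.*

At the cost of a logarithmic factor, it is enough to control the number of different multiplicities. All logarithms are natural.

**Theorem 1.5.** *Suppose that $n$ cosets of infinite index cover $B(r)$, and that the multiplicity takes at most $k$ different values on $B(r)$. Then*
$$(r+1)^2\le 52\,d\,n^2\log\Big(2\binom{n+k}{k}\Big),$$
*and consequently*
$$n\ge\frac{r+1}{11\sqrt{d\,k\log(r+2)}} .$$

Thus covers of multiplicity $r^{o(1)}$ need $r^{1-o(1)}$ cosets. We do not answer Question 1.2 in full: for an arbitrary cover one only knows that $k\le n$, and Theorem 1.5 then gives a lower bound of order $r^{2/3}$.

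Neumann's lemma is often used in the form of a separation property for permutation groups [11]. Theorem 1.5 gives the following effective version. For fixed $|Y|$ it is almost linear in $|Z|$, whereas the bound which follows from [4] is quadratic.

**Corollary 1.6.** *Let $G$ act on a set with all orbits infinite, and let $Y,Z$ be finite subsets of sizes $a,b\ge1$. Then $gY\cap Z=\emptyset$ for some $g\in G$ of word length at most*
$$11\,ab\sqrt{d\,a\log(ab+1)} .$$

The lower bounds in [4] come from a probability measure on $B(r)$ which gives small mass to every coset of infinite index. The next result shows that no such argument can give a linear bound in all groups. It also shows that the equation $\sum c_i1_{C_i}=1$ in Theorem 1.3 cannot be weakened to an inequality.

**Theorem 1.7.** *Let $G$ be the first Grigorchuk group with its standard generators. There are constants $K>0$ and $\alpha<0.768$ with the following property. For every $r\ge1$ there are finitely many cosets $C_i$ of infinite index and numbers $c_i\ge 0$ such that*
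$$\sum_i c_i1_{C_i}\ge1\ \text{ on }B(r)\qquad\text{and}\qquad\sum_i c_i\le Kr^{\alpha}.$$
*Hence every probability measure on $B(r)$ gives mass at least $r^{-\alpha}/K$ to some coset of infinite index.*

We avoid this obstruction by allowing negative masses. The proof of Theorem 1.3 rests on a single signed measure on the ball which estimates the densities of all cosets at once.

**Theorem 1.8.** *Let $G$ be a group with a symmetric generating set of size $d$. For every $r\ge0$ there is a function $\nu:G\to\mathbb R$, supported in $B(r)$ and with total sum $1$, such that every coset $C$ of every subgroup of $G$ satisfies*
$$\Big|\sum_{g\in C}\nu(g)-\delta(C)\Big|\le\frac{9\sqrt d}{r+1}.$$

For comparison, the distribution of a lazy random walk after $r$ steps has this property with an error of order $r^{-1/2}$. Uniform estimates of that kind appear in the work of M. Tointon [13] and, for infinite index, in [4], where they are derived from a result of R. Lyons [7].

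The analytic ingredients of our proofs are known. The bound for spectral measures in Section 5 is a version of those of R. Lyons and S. Oveis Gharan [8], and we include a proof in order to fix the constant. The expansion of a random walk in Chebyshev polynomials is due to T. K. Carne [2], who used it to sharpen an estimate of N. Varopoulos [14]. Polynomials in the Laplacian which are concentrated at one end of the spectrum have long been used to bound diameters of graphs (see for example [3]).

## 2. Cosets and Markov operators

**Convention 2.1.** Until the end of Section 5 we fix $G$, $S$ and $d$ as in Definition 1.1. We identify the group ring $\mathbb R[G]$ with the space of finitely supported real functions on $G$. For $\nu\in\mathbb R[G]$, a subset $C\subseteq G$ and a function $\Psi:G\to\mathbb R$ we write
$$\nu(C):=\sum_{g\in C}\nu(g),\qquad \nu(\Psi):=\sum_{g\in G}\nu(g)\Psi(g).$$
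Put $\sigma:=\frac1d\sum_{s\in S}s\in\mathbb R[G]$. For a real polynomial $p$ put $\nu_p:=p(\sigma)$.

**Definition 2.2** (Markov operator). Let $H\le G$ and $X=G/H$. The *Schreier graph* on $X$ joins $x$ to $sx$ for every $x\in X$ and $s\in S$. It is connected and locally finite. Let $e_x$, $x\in X$, be the standard basis of the real Hilbert space $\ell^2(X)$. The *Markov operator* $P$ on $\ell^2(X)$ is defined by
$$Pe_x=\frac1d\sum_{s\in S}e_{sx}.$$

Since $S$ is symmetric, $P$ is self-adjoint with spectrum in $[-1,1]$. For $\varphi\in\ell^2(X)$ we have
$$\mathcal E(\varphi):=\langle(1-P)\varphi,\varphi\rangle=\frac1{2d}\sum_{z\in X}\sum_{s\in S}\big(\varphi(sz)-\varphi(z)\big)^2. \tag{1}$$

**Lemma 2.3.** *Let $p$ be a real polynomial of degree at most $r$.*

1. *The function $\nu_p$ is supported in $B(r)$, and $\nu_p(G)=p(1)$.*
2. *Let $C=g_0H$, and consider the points $x=H$ and $y=g_0H$ of $X=G/H$. Then $\nu_p(C)=\langle p(P)e_x,e_y\rangle$.*
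3. *For every coset $C$, including $C=G$, we have $|\nu_p(C)|\le\max_{[-1,1]}|p|$.*

*Proof.* The element $\sigma^j$ is a probability measure supported in $B(j)$, which gives part 1. In the permutation representation of $G$ on $\ell^2(X)$ the element $\sigma$ acts as $P$. Hence
$$\langle p(P)e_x,e_y\rangle=\sum_{g\in G}\nu_p(g)\langle e_{gx},e_y\rangle=\nu_p(C),$$
because $gx=y$ if and only if $g\in C$. Part 3 follows from part 2 and the spectral theorem. $\square$

## 3. Chebyshev polynomials

Let $T_j$ be the Chebyshev polynomial of degree $j$, so that $T_j(\cos\theta)=\cos j\theta$. We need two families of polynomials.

**Lemma 3.1** (Fejér polynomials). *For every $N\ge1$ there is a polynomial $F_N$ of degree $N-1$ such that $F_N(1)=1$ and*
$$0\le F_N(\cos\theta)\le\min\Big\{1,\frac{\pi^2}{N^2\theta^2}\Big\}\qquad\text{for }0<\theta\le\pi .$$

*Proof.* Put $F_N:=N^{-2}\sum_{|j|<N}(N-|j|)T_{|j|}$. Then
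$$F_N(\cos\theta)=\Big|\frac1N\sum_{j=0}^{N-1}e^{ij\theta}\Big|^2=\Big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\Big)^2 .$$
The middle expression shows that $F_N(1)=1$ and that $0\le F_N\le1$ on $[-1,1]$. The remaining bound follows from $\sin(\theta/2)\ge\theta/\pi$. $\square$

For an integer $t\ge1$ put
$$Q_t(u):=\Big(\frac{1+u}2\Big)^t .$$
Thus $\nu_{Q_t}$ is a probability measure, namely the distribution of the lazy random walk on $G$ at time $t$. The next lemma is Carne's expansion [2] in the lazy case.

**Lemma 3.2.** *For all integers $t\ge1$ and $r\ge0$ there is a polynomial $p$ of degree at most $r$ such that*
$$\max_{[-1,1]}|Q_t-p|\le2\exp\big(-(r+1)^2/t\big).$$

*Proof.* Put $w_j=4^{-t}\binom{2t}{t+j}$ for $|j|\le t$, and $w_j=0$ otherwise. Then
$$Q_t(\cos\theta)=\cos^{2t}(\theta/2)=\sum_jw_je^{ij\theta},$$
so $Q_t=\sum_jw_jT_{|j|}$. Let $p=\sum_{|j|\le r}w_jT_{|j|}$. Since $|T_j|\le1$ on $[-1,1]$, the error is at most $\sum_{|j|\ge r+1}w_j$. This is the probability that the number of heads in $2t$ fair coin tosses differs from $t$ by at least $r+1$. By Hoeffding's inequality [6] it is at most $2\exp(-2(r+1)^2/(2t))$. $\square$

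Both families will be used through the following estimate, which we prove in Section 5.

**Proposition 3.3.** *Let $h:[0,\infty)\to[0,\infty)$ be continuous, non-increasing and integrable. Let $p$ be a real polynomial such that $p(1)=1$ and $0\le p(\cos\theta)\le h(\theta)$ for $0<\theta\le\pi$. Then every coset $C$ in $G$ satisfies*
$$|\nu_p(C)-\delta(C)|\le\sqrt{2d}\int_0^\infty h(\theta)\,d\theta .$$

## 4. Proof of the main results

*Proof of Theorem 1.8.* Put $N=r+1$ and $\nu=\nu_{F_N}$. By Lemma 2.3 the function $\nu$ is supported in $B(r)$ and $\nu(G)=1$. By Lemma 3.1 we may apply Proposition 3.3 with $h(\theta)=\min\{1,\pi^2/(N\theta)^2\}$. The integral of $h$ is $2\pi/N$. Hence for every coset $C$
$$|\nu(C)-\delta(C)|\le\frac{2\pi\sqrt{2d}}{N}\le\frac{9\sqrt d}{r+1}. \qquad\square$$

*Proof of Theorem 1.3.* It suffices to prove the last assertion, since a tiling is the case $c_1=\dots=c_n=1$. Let $\nu$ be provided by Theorem 1.8. The function $\sum_ic_i1_{C_i}$ equals $1$ on the support of $\nu$, and so
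$$\sum_ic_i\,\nu(C_i)=\nu(G)=1.$$
Therefore
$$\Big|1-\sum_ic_i\delta(C_i)\Big|=\Big|\sum_ic_i\big(\nu(C_i)-\delta(C_i)\big)\Big|\le\frac{9\sqrt d}{r+1}\sum_i|c_i|. \qquad\square$$

For a family $C_i=g_iH_i$ and a subset $I\subseteq\{1,\dots,n\}$ we write $C_I=\bigcap_{i\in I}C_i$, with $C_\emptyset=G$. If $C_I$ is nonempty, it is a coset of $\bigcap_{i\in I}H_i$.

*Proof of Corollary 1.4.* For part 1 apply Theorem 1.3 with $c_i=1/m$.

For part 2 let $\mathcal N$ be the collection of nonempty sets $I$ such that $C_I$ meets $B(r)$. By inclusion-exclusion,
$$\sum_{I\in\mathcal N}(-1)^{|I|+1}1_{C_I}=1\quad\text{on }B(r).$$
Every $C_I$ in this sum is a coset of infinite index, so Theorem 1.3 gives $|\mathcal N|\ge(r+1)/(9\sqrt d)$. On the other hand, for each $i$ at most $2^\Delta$ members of $\mathcal N$ contain $i$. Hence $|\mathcal N|\le2^\Delta n$. $\square$

*Proof of Theorem 1.5.* Let $C_1,\dots,C_n$ be the cosets, and let $f=\sum_i1_{C_i}$ be the multiplicity function on $G$. Let $m_1<\dots<m_l$, where $l\le k$, be the values of $f$ on $B(r)$. These are positive integers, so $m_j\ge j$. Put
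$$\Psi:=\prod_{j=1}^l\Big(1-\frac f{m_j}\Big)^2 .$$
Then $\Psi\ge0$ on $G$, $\Psi=0$ on $B(r)$, and $\Psi=1$ outside $\bigcup_iC_i$.

Expanding the product expresses $\Psi$ as a linear combination of the functions $1_{C_I}$. The sum of the absolute values of the coefficients is at most
$$\prod_{j=1}^l\Big(1+\frac n{m_j}\Big)^2\le\prod_{j=1}^k\Big(1+\frac nj\Big)^2=\binom{n+k}k^2=:W .$$

**Claim.** For $t=26dn^2$ we have $\nu_{Q_t}(\Psi)\ge1/2$.

Indeed, $\cos u\le e^{-u^2/2}$ for $0\le u\le\pi/2$, and so $0\le Q_t(\cos\theta)\le e^{-t\theta^2/4}$ for $0\le\theta\le\pi$. Since $\delta(C_i)=0$, Proposition 3.3 gives
$$\nu_{Q_t}(C_i)\le\sqrt{2d}\int_0^\infty e^{-t\theta^2/4}\,d\theta=\sqrt{\frac{2\pi d}t}<\frac1{2n}.$$
Thus the probability measure $\nu_{Q_t}$ gives mass at least $1/2$ to the complement of $\bigcup_iC_i$. On that set $\Psi=1$, and elsewhere $\Psi\ge0$. This proves the Claim.

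Now let $p$ be the polynomial provided by Lemma 3.2 for these $t$ and $r$. Since $\nu_p$ is supported in $B(r)$, we have $\nu_p(\Psi)=0$. We apply part 3 of Lemma 2.3 to the polynomial $Q_t-p$ and to each nonempty $C_I$ in the expansion of $\Psi$. This yields
$$\frac12\le\nu_{Q_t}(\Psi)-\nu_p(\Psi)=\nu_{Q_t-p}(\Psi)\le2W\exp\big(-(r+1)^2/t\big).$$
Hence
$$(r+1)^2\le t\log(4W)=52\,dn^2\log\Big(2\binom{n+k}k\Big),$$
which is the first assertion.

Since $2\binom{n+k}k\le2(n+1)^k\le(n+1)^{2k}$, it follows that
$$r+1\le11\,n\sqrt{d\,k\log(n+1)} . \tag{2}$$
If $n\le r+1$, then (2) implies the second assertion. If $n>r+1$, that assertion is trivial. $\square$

*Proof of Corollary 1.6.* For $y\in Y$ and $z\in Z$ the set $\{g\in G: gy=z\}$ is either empty or a coset of the stabilizer of $y$, and this stabilizer has infinite index. The nonempty sets of this form, indexed by the pairs $(y,z)$, make up a family of $n\le ab$ cosets. The multiplicity of $g$ in this family is $|gY\cap Z|\le a$.

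Let $r$ be the integer part of $11ab\sqrt{da\log(ab+1)}$. If the family covered $B(r)$, then (2) would hold with $k=a$, contrary to the choice of $r$. Hence some $g\in B(r)$ has multiplicity zero, that is, $gY\cap Z=\emptyset$. $\square$

## 5. Estimating the spectral measure

It remains to prove Proposition 3.3. In this section $H\le G$ is an arbitrary subgroup, $X=G/H$, and $P$ is the Markov operator on $\ell^2(X)$.

**Lemma 5.1.** *Let $\varphi\in\ell^2(X)$. If $X$ is finite, assume that $\sum_z\varphi(z)=0$. Then for every $x\in X$*
$$\varphi(x)^2\le2\sqrt{d\,\mathcal E(\varphi)}\;\|\varphi\| .$$

*Proof.* We may assume that $\varphi(x)>0$. Put $\psi=\max\{\varphi,0\}$. We choose a path $x=x_0,x_1,\dots$ without repeated vertices in the Schreier graph as follows.

- If $X$ is infinite, take any infinite such path. One exists because the graph is connected and locally finite. Then $\psi(x_j)\to0$.
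- If $X$ is finite, take a finite such path which ends at a vertex where $\varphi\le0$. Then $\psi$ vanishes at the last vertex.

In both cases, summing over the edges of the path, we get
$$\varphi(x)^2=\sum_j\big(\psi(x_j)^2-\psi(x_{j+1})^2\big)\le\Big(\sum_j\big(\psi(x_j)-\psi(x_{j+1})\big)^2\Big)^{1/2}\Big(\sum_j\big(\psi(x_j)+\psi(x_{j+1})\big)^2\Big)^{1/2}.$$
The second sum on the right is at most $4\|\varphi\|^2$, since the $x_j$ are distinct. In the first sum we have $|\psi(x_j)-\psi(x_{j+1})|\le|\varphi(x_j)-\varphi(x_{j+1})|$. Every edge of the path occurs in the double sum in (1) at least once in each direction. So the first sum is at most $d\,\mathcal E(\varphi)$, and the lemma follows. $\square$

Let $E(\cdot)$ be the projection-valued spectral measure of $P$. By (1), a vector fixed by $P$ is constant. Hence $E(\{1\})$ is the orthogonal projection onto the constants if $X$ is finite, and is zero if $X$ is infinite. In both cases
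$$\langle E(\{1\})e_x,e_y\rangle=\frac1{[G:H]}\qquad\text{for all }x,y\in X. \tag{3}$$

For $x\in X$ define a finite measure $\mu_x$ on $(0,\pi]$ by
$$\mu_x(J):=\langle E(\{\cos\theta:\theta\in J\})\,e_x,e_x\rangle .$$
We regard it as a measure on $(0,\infty)$. Note that it omits the point $1$ of the spectrum.

**Lemma 5.2.** *For every $x\in X$ and $\theta>0$ we have $\mu_x((0,\theta])\le\sqrt{2d}\,\theta$.*

*Proof.* We may assume that $\theta\le\pi$. Put $\varphi=E([\cos\theta,1))\,e_x$ and $m=\mu_x((0,\theta])$. Since $E([\cos\theta,1))$ is an orthogonal projection,
$$\varphi(x)=\|\varphi\|^2=m .$$
By the spectral theorem,
$$\mathcal E(\varphi)\le(1-\cos\theta)\,m\le\theta^2m/2 .$$
If $X$ is finite, then $\varphi$ is orthogonal to the constants. So Lemma 5.1 applies and gives
$$m^2\le2\sqrt{d\theta^2m/2}\,\sqrt m=\sqrt{2d}\,\theta\,m ,$$
as required. $\square$

*Proof of Proposition 3.3.* Let $C=g_0H$, and let $x,y\in X$ be as in part 2 of Lemma 2.3. Put
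$$A:=p(P)\,E([-1,1)).$$
Since $p(1)=1$, we have $p(P)=E(\{1\})+A$. By Lemma 2.3 and (3),
$$\nu_p(C)-\delta(C)=\langle Ae_x,e_y\rangle .$$
The operator $A$ is positive, because $p\ge0$ on $[-1,1]$. Hence
$$|\langle Ae_x,e_y\rangle|\le\langle Ae_x,e_x\rangle^{1/2}\langle Ae_y,e_y\rangle^{1/2},$$
and it suffices to bound $\langle Ae_z,e_z\rangle$ for every $z\in X$.

For $u>0$ the set $\{\theta>0:h(\theta)>u\}$ is a bounded, possibly empty, interval $(0,\theta_u)$. By Fubini's theorem and Lemma 5.2,
$$\langle Ae_z,e_z\rangle=\int p(\cos\theta)\,d\mu_z(\theta)\le\int h\,d\mu_z=\int_0^\infty\mu_z((0,\theta_u))\,du\le\sqrt{2d}\int_0^\infty\theta_u\,du .$$
The last integral equals $\int_0^\infty h(\theta)\,d\theta$, again by Fubini's theorem. This proves the proposition. $\square$

## 6. Constructing a sublinear fractional cover

In this section $G$ is the first Grigorchuk group. We refer to [5, Chapter VIII] for the following standard facts.

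The group $G$ acts on finite and infinite binary words, preserving lengths and prefixes. It is transitive on the words of each finite length. Hence every infinite word has an infinite orbit, and its stabilizer has infinite index.

For $g\in G$ and a finite word $v$ there is a unique element $g_v\in G$, the *section* of $g$ at $v$, such that $g(v\omega)=g(v)\,g_v(\omega)$ for all words $\omega$. The standard generating set consists of four involutions. One of them, denoted $a$, changes the first letter of a word and nothing else.

We use the contraction estimate of L. Bartholdi.

**Proposition 6.1.** [1] *Let $\eta=0.8105\ldots$ be the real root of $u^3+u^2+u-2$. One can assign positive weights to the four standard generators so that the resulting weighted word length $\|\cdot\|$ satisfies*
$$\|g_0\|+\|g_1\|\le\eta\,(\|g\|+\|a\|)$$
*for every $g\in G$ which fixes the two words of length one.*

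**Lemma 6.2.** *Put $c=2\|a\|$. For every $g\in G$ and $j\ge0$ we have*
$$\sum_{v\in\{0,1\}^j}\|g_v\|\le\eta^j\|g\|+c\,2^j .$$

*Proof.* If $g$ interchanges the two words of length one, then $ga$ fixes them, and $ga$ has the same two sections as $g$ in the opposite order. So Proposition 6.1 gives $\|g_0\|+\|g_1\|\le\eta\|g\|+c$ for all $g\in G$.

Let $L_j$ denote the sum in the statement. Applying this inequality to all sections at level $j$, we obtain $L_{j+1}\le\eta L_j+c\,2^j$. The lemma follows by induction, since $\eta<1$. $\square$

*Proof of Theorem 1.7.* Put
$$\alpha:=\frac{\log2}{\log(2/\eta)}=0.7674\ldots$$
Let $w$ be the largest weight of a generator, and let $F$ be the finite set of all $h\in G$ with $\|h\|\le2(w+c)$. Fix an infinite binary word $\omega$.

Given $r\ge1$, let $j\ge0$ be the least integer such that $(2/\eta)^j\ge r$. Then
$$\eta^jr\le2^j\qquad\text{and}\qquad2^j\le2r^\alpha .$$
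For $v,v'\in\{0,1\}^j$ and $h\in F$ put
$$C(v,v',h):=\{g\in G:\ g(v\omega)=v'\,h(\omega)\}.$$
This set is either empty or a coset of the stabilizer of $v\omega$, which has infinite index. We take the nonempty sets of this form, indexed by the triples $(v,v',h)$, and give each of them the coefficient $2^{1-j}$. The sum of the coefficients is at most
$$2^{1-j}\,4^j\,|F|\le4|F|\,r^\alpha .$$

Now let $g\in B(r)$. Then $\|g\|\le wr$, and Lemma 6.2 gives
$$\sum_{v\in\{0,1\}^j}\|g_v\|\le(w+c)\,2^j .$$
Hence $g_v\in F$ for at least half of the $2^j$ words $v$. For each such $v$ the element $g$ lies in $C(v,g(v),g_v)$. So the coefficients of the cosets containing $g$ add up to at least $1$. This proves the first assertion with $K=4|F|$.

Finally, let $\mu$ be a probability measure on $B(r)$. Then
$$1\le\sum_ic_i\,\mu(C_i)\le Kr^\alpha\max_i\mu(C_i),$$
which is the second assertion. $\square$
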